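\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\p}{\partial}

\begin{document}

\begin{center}
{\LARGE\bf Thermodynamics from field equations at two horizons\\[2mm] for rotating black holes in all dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip8mm

\centerline{\bf Abstract}
\noindent
The field equations at a horizon can be rewritten as the first law once the mass, angular momenta and entropy are supplied. We treat these quantities as unknown, for Kerr--(anti-)de Sitter and Myers--Perry black holes in every dimension with $N$ independent spins. One horizon leaves an arbitrary function of $N+1$ variables. Two horizons leave exactly $N+1$ functions of one variable, for which we give the general solution, and further horizons add no condition. If the entropy is any function of the area, two horizons force the area law and the standard mass and angular momenta, up to a common factor and additive constants.

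\section{Introduction}

A Killing horizon has a temperature and angular velocities that are fixed by the metric alone. Padmanabhan observed that the radial Einstein equation at a spherical horizon, multiplied by a displacement of the horizon, becomes the first law of thermodynamics \cite{Pad}. This was extended to Lovelock gravity \cite{PSP}, to rotating black holes under restricted variations \cite{KSP,Akbar}, and to displacements of general null surfaces \cite{CPP}.

Kwon and Nam \cite{KN} removed the restriction on the variations by combining the equations at the inner and outer horizons. They treated the BTZ black hole in Einstein gravity, topologically massive gravity (TMG) and new massive gravity (NMG), together with two static examples, and proposed that both horizons are needed in general. Recently Ahn, Bae, Jang and Kwon \cite{ABJK} obtained the unrestricted first law from the outer horizon alone, for Kerr--Newman and several three dimensional black holes, by multiplying the field equation by $dS$. Both works take the charges and the entropy from elsewhere. Hansen, Kubiz\v n\'ak and Mann \cite{HKM} pointed out that a derivation which starts from the known charges is tautological. For a four dimensional rotating ansatz they found
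\beq\label{HKMlaw}
dE=TdS+\Omega\, dJ-\sigma\, dA\,,
\eeq
where $\sigma$ is a surface tension due to matter. They expected this to hold in higher dimensions, and noted that the horizon equation does not define $E$ and $J$ uniquely. For related developments see \cite{HKM2,Kim,shear}.

These works leave open how much of the thermodynamics the horizon equations determine, and what a second horizon contributes. In this paper we answer both questions for the Kerr--(A)dS family in $D$ dimensions, with $N=[(D-1)/2]$ independent spins and a cosmological constant of either sign or zero. We first prove eq.(\ref{HKMlaw}) for this family in all dimensions. We then regard the mass, angular momenta and entropies as unknown functions and show the following.
\begin{enumerate}
\item[(i)] The first law at one horizon leaves a free function of $N+1$ variables. It is compatible with any entropy whatsoever.
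\item[(ii)] The first law at any two horizons implies it at all horizons.
\item[(iii)] The general solution at two horizons contains exactly $N+1$ functions of one variable. In $D=3$ they describe the left and right movers, and the three BTZ results of \cite{KN} are special cases.
\item[(iv)] With two horizons, the entropy of one of them fixes the charges up to additive constants. If this entropy is a function of the area, the function is linear and the charges are the standard ones up to the same factor.
\end{enumerate}
The Kerr--Newman black hole, whose two-horizon treatment was only suggested in \cite{KN}, is solved in the appendix.

That the standard charges obey a first law at the outer horizon \cite{GPP}, and that such laws also hold at inner horizons \cite{CR,Det,CGLP}, is known. Our concern is the converse. The method is borrowed from integrable systems. Critical values as coordinates, Rauch's variational formula and contour integral solutions are standard on Hurwitz spaces \cite{Dub,KK,Shr}, and linear systems such as eq.(\ref{main}) below describe the Combescure transformations of Darboux and Tsarev \cite{Tsarev}. We derive all that we need of this directly. We set $c=G=\hbar=1$.

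\section{Thermodynamics from the field equations at one horizon}

Let $D=2N+1+\epsilon$ with $\epsilon=0$ or $1$. The field equations are
\beq
G_{\mu\nu}+\tfrac12(D-1)(D-2)\lambda\, g_{\mu\nu}=8\pi T_{\mu\nu}\,,
\eeq
and $\lambda$ is held fixed. We take the Kerr--Schild metric of \cite{GLPP} with a free mass function,
\beq\label{KS}
g_{\mu\nu}=\bar g_{\mu\nu}+H k_\mu k_\nu\,,\qquad H=\frac{2m(r)}{U}\,,\qquad
k^\mu\p_\mu=\p_r-\frac{\p_t}{1-\lambda r^2}-\sum_{i=1}^N\frac{a_i\,\p_{\phi_i}}{r^2+a_i^2}\,.
\eeq
The background has constant curvature,
\beq
d\bar s^2=-W(1-\lambda r^2)dt^2+\frac UV dr^2+\sum_{i=1}^{N+\epsilon}\frac{r^2+a_i^2}{\Xi_i}\big(d\mu_i^2+\mu_i^2d\phi_i^2\big)
+\frac{\lambda}{W(1-\lambda r^2)}\Big(\sum_{i=1}^{N+\epsilon}\frac{r^2+a_i^2}{\Xi_i}\mu_id\mu_i\Big)^2,
\eeq
where $\sum\mu_i^2=1$, $a_{N+1}=d\phi_{N+1}=0$, $\Xi_i=1+\lambda a_i^2$, $W=\sum\mu_i^2/\Xi_i$ and
\beq
U=r^\epsilon\sum_{i=1}^{N+\epsilon}\frac{\mu_i^2}{r^2+a_i^2}\prod_{j=1}^N(r^2+a_j^2)\,,\qquad
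V=r^{\epsilon-2}(1-\lambda r^2)\prod_{i=1}^N(r^2+a_i^2)\,.
\eeq
For constant $m$ this is a vacuum solution \cite{GLPP,HHOY}. It is the Myers--Perry black hole when $\lambda=0$, and the BTZ black hole when $D=3$ and $\lambda<0$ \cite{HHT}.

The vector $k$ is null and affinely geodesic. Since $\sqrt{-\bar g}$ is $rU$ times a function of the $\mu_i$, its expansion is $\vartheta=\p_r\ln(rU)>0$. With $h_{\mu\nu}=Hk_\mu k_\nu$, the mixed Ricci tensor is exactly linear in $H$ \cite{GLPP}:
\beq
R^\mu{}_\nu=(D-1)\lambda\big(\delta^\mu_\nu-h^\mu{}_\nu\big)+\tfrac12\bar\nabla_\rho Z^{\rho\mu}{}_\nu\,,\qquad
Z^{\rho\mu}{}_\nu=\bar\nabla_\nu h^{\mu\rho}+\bar\nabla^\mu h_\nu{}^\rho-\bar\nabla^\rho h^\mu{}_\nu\,.
\eeq
Let a dot denote $k^\mu\p_\mu$. One has $Z^{\rho\mu}{}_\nu k^\nu=\dot Hk^\rho k^\mu$, while $Z^{\rho\mu}{}_\nu\bar\nabla_\rho k^\nu$ contains no derivative of $H$. Up to terms without derivatives of $H$, it follows that $R^\mu{}_\nu k^\nu\simeq\frac12(\ddot H+\vartheta\dot H)k^\mu$ and $R\simeq\ddot H+2\vartheta\dot H$, so that $G^\mu{}_\nu k^\nu\simeq-\frac12\vartheta\dot Hk^\mu$. All terms without $m'$ cancel in the field equations, because constant $m$ is a solution. Therefore $T^\mu{}_\nu k^\nu=Pk^\mu$ with
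\beq\label{radial}
8\pi P=-\frac{\vartheta\, m'(r)}{U}\,.
\eeq
In Boyer--Lindquist coordinates $P$ is the radial pressure $T^r{}_r$.

The horizons are the roots $r_\alpha$ of $V=2m$. Their temperature and angular velocities, relative to the static background frame, are
\beq\label{TOm}
T=\frac{(1-\lambda r^2)(V'-2m')}{4\pi V}\,,\qquad \Omega_i(r)=\frac{a_i(1-\lambda r^2)}{r^2+a_i^2}\,,
\eeq
evaluated at $r_\alpha$. We keep the sign of $T$, which is negative at the inner and cosmological horizons. From now on $m$ stands for the value of the mass function at the horizon, and we define
\beq
F(r)=\ln\frac{V(r)}{2m}\,.
\eeq
The field equation (\ref{radial}) at the horizon then reads
\beq\label{eos}
T=T_0(r_\alpha)+4\sigma\,,\qquad T_0(r)=\frac{(1-\lambda r^2)F'(r)}{4\pi}\,,\qquad \sigma=\frac{(1-\lambda r^2)UP}{\vartheta V}\bigg|_{r_\alpha}.
\eeq

Let $\hat m=m\,{\cal A}_{D-2}/(4\pi\prod_i\Xi_i)$, where ${\cal A}_{D-2}$ is the volume of the unit sphere, and put
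\beq\label{GPPq}
E^0=\hat m\Big(\sum_{i=1}^N\frac1{\Xi_i}-\frac{1-\epsilon}2\Big)\,,\qquad J^0_i=\frac{\hat m a_i}{\Xi_i}\,,\qquad S^0(r)=\frac{2\pi\hat m r}{1-\lambda r^2}\,.
\eeq
The first two are the standard charges \cite{GPP}, and $S^0_\alpha=S^0(r_\alpha)$ is a quarter of the horizon area $A$. For independent $r$, $\hat m$ and $a_i$ there is the identity
\beq\label{ident}
dE^0-\sum_i\Omega_i(r)\,dJ^0_i-T_0(r)\,dS^0(r)=-\frac{\hat m}2\,\frac{1+\lambda r^2}{1-\lambda r^2}\,dF\,.
\eeq
Indeed, on both sides the coefficients of $dr$, $da_i$ and $d\hat m$ are, respectively,
\beq
-\frac{\hat m}2\,\frac{1+\lambda r^2}{1-\lambda r^2}\,F'\,,\qquad
-\frac{\hat m a_i(1+\lambda r^2)}{\Xi_i(r^2+a_i^2)}\,,\qquad
\frac{1+\lambda r^2}{2(1-\lambda r^2)}\,.
\eeq
Since $F=0$ on a horizon, multiplying eq.(\ref{eos}) by $dS^0_\alpha$ gives
\beq
dE^0=T\,dS^0_\alpha+\sum_i\Omega_i\,dJ_i^0-\sigma\,dA
\eeq
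for arbitrary variations of $r_\alpha$ and the $a_i$. This is eq.(\ref{HKMlaw}) in all dimensions and at every horizon.

The choice (\ref{GPPq}) is not forced by this calculation. For example, $E^0+\Omega_1^2$ and $J_1^0+2\Omega_1$, with $\Omega_1$ evaluated at the outer horizon, obey the same law at that horizon. In the next section we find all the possible choices.

\section{Kerr--(A)dS black holes with multiple horizons}

In vacuum, eq.(\ref{radial}) says that $m$ is constant, so that all horizons share it, and eq.(\ref{eos}) assigns to each the temperature $T_\alpha=T_0(r_\alpha)$. We work on the open set of parameters $(m,a_i)$ where $m>0$, $0<a_1<\dots<a_N$, $\Xi_i>0$, and $V=2m$ has two simple positive roots for $\lambda\le0$, or three for $\lambda>0$. In $D=3$ this requires $\lambda<0$. All statements are local on this set.

Let $Y=(E,J_1,\dots,J_N)$ be unknown smooth functions of the parameters. We say that $Y$ obeys the first law at the horizon $\alpha$ if there is a function $S_\alpha$ with
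\beq\label{law}
dE=T_\alpha dS_\alpha+\sum_i\Omega_i(r_\alpha)\,dJ_i\,.
\eeq
The coefficients depend only on the metric. What follows therefore applies to every gravity theory that has this family of metrics among its solutions. Equivalently to eq.(\ref{law}), the one-form $dS_\alpha=\beta_\alpha\cdot dY$ must be closed, where
\beq\label{beta}
\beta_\alpha=\frac{4\pi\, b(r_\alpha)}{F'(r_\alpha)}\,,\qquad
b(r)=\Big(\frac1{1-\lambda r^2},\,-\frac{a_1}{r^2+a_1^2},\,\dots,\,-\frac{a_N}{r^2+a_N^2}\Big)\,.
\eeq

\subsection{Extremal masses as coordinates}

With $x=r^2$ we have $rF'=2q(x)$, where
\beq
q(x)=\frac\epsilon2-1-\frac{\lambda x}{1-\lambda x}+\sum_{i=1}^N\frac{x}{x+a_i^2}\,.
\eeq
The numerator of $q$ has degree $N+1$ for $\lambda\ne0$ and degree $N$ for $\lambda=0$, and $q(0)\neq0$. Between adjacent negative poles $q$ runs from $-\infty$ to $+\infty$. This gives $N$ zeros for $\lambda<0$ and $N-1$ zeros for $\lambda\geq0$. Rolle's theorem gives one more zero between each pair of adjacent horizons. This exhausts the degree, so all the zeros $x_k$ are real and simple. We label them by $k=0,\dots,N$, with $x_0=\infty$ when $\lambda=0$, and write $y_k=1/x_k$.

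For finite $x_k$ define, with $\zeta_k=\sqrt{x_k}$,
\beq
R_k=\ln\frac{|V(\zeta_k)|}{2m}\,,\qquad v_k=\frac{b(\zeta_k)}{2x_k\,q'(x_k)}\,.
\eeq
Thus $me^{R_k}$ is the modulus of the mass parameter at which a real or imaginary horizon at $\zeta_k$ is extremal. For $\lambda=0$ we put $R_0=-\ln m$ and $v_0=-(1,0,\dots,0)/(D-3)$.

Under a variation $\delta$ of the parameters at fixed $r$,
\beq
\delta F=-\frac{\delta m}m+\sum_i\frac{2a_i\delta a_i}{x+a_i^2}\,,\qquad \delta R_k=\delta F\big|_{x=x_k}\,.
\eeq
The numerator of $\delta F$ has degree at most $N$. If it vanishes at all $N+1$ points $x_k$, it vanishes identically, and then $\delta m=\delta a_i=0$. Hence the $R_k$ are local coordinates, and we write $\p_k=\p/\p R_k$. The same argument, applied to the product of $b$ with a fixed vector, shows that the $v_k$ form a basis of $\mathbb R^{N+1}$.

Now let $\varphi(r)=\int_0^r b\,dr$, and vary it at fixed $F$ instead of fixed $r$. This gives
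\beq\label{vary}
\frac1r\,\delta\varphi\big|_F=\Big(0,\frac{\delta a_1}{x+a_1^2},\dots,\frac{\delta a_N}{x+a_N^2}\Big)-\frac{b\,\delta F}{2q}\,,
\eeq
which is a rational function of $x$. At $x=-a_i^2$ one has $\delta F/2q\to-\delta a_i/a_i$, so the poles of the two terms cancel. The pole of $b$ at $x=1/\lambda$ is cancelled by that of $q$. The only poles are therefore the finite $x_k$, with residues $-x_kv_k\delta R_k$. At infinity eq.(\ref{vary}) tends to zero if $\lambda\neq0$, and to $v_0\delta R_0$ if $\lambda=0$. Partial fractions give the Rauch type formula
\beq\label{Rauch}
\p_k\varphi\big|_F=v_k\,\frac{r}{1-y_kr^2}\,.
\eeq

We draw two consequences. The variation $\delta=-m\p_m$ has $\delta F=\delta R_k=1$ and $\delta\varphi|_F=-b/F'$, so that
\beq\label{betaexp}
\beta_\alpha=-4\pi\sum_kv_k\,\frac{r_\alpha}{1-y_kr_\alpha^2}\,.
\eeq
Also, $\beta_\alpha$ is the value of $4\pi\,\p\varphi/\p F$ at $F=0$. Differentiating eq.(\ref{Rauch}) with respect to $F$, we find
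\beq\label{dbeta}
\p_k\beta_\alpha=\frac{4\pi}{F'(r_\alpha)}\,B_k(r_\alpha^2)\,v_k\,,\qquad B_k(x)=\frac{1+y_kx}{(1-y_kx)^2}\,.
\eeq
The direction of $\p_k\beta_\alpha$ is the same for all horizons. This is the fact on which everything below rests.

\subsection{First law at one and at two horizons}

Consider first a single horizon. On the dense open set where no $B_k(r_\alpha^2)$ vanishes, eq.(\ref{dbeta}) shows that the components of $\beta_\alpha$ are local coordinates. The form $\beta_\alpha\cdot dY$ is closed exactly when $Y\cdot d\beta_\alpha$ is, so the general solution is
\beq
Y=\frac{\p I}{\p\beta_\alpha}\,,\qquad S_\alpha=\beta_\alpha\cdot\frac{\p I}{\p\beta_\alpha}-I\,,
\eeq
with $I$ an arbitrary function of $N+1$ variables. For any prescribed $S_\alpha$, the second equation is an ordinary differential equation for $I$ along each ray in $\beta_\alpha$-space. It can always be solved, and a free function of $N$ variables still remains. This proves (i).

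In the coordinates $R_k$, by eq.(\ref{dbeta}), the first law at the horizon $\alpha$ becomes
\beq\label{closed}
B_k(r_\alpha^2)\;v_k\cdot\p_lY=B_l(r_\alpha^2)\;v_l\cdot\p_kY\qquad(k\ne l)\,.
\eeq
Suppose that it holds at two horizons, whose squared radii are $X\neq\tilde X$. For each pair $k\neq l$ we then have two homogeneous linear equations for $v_k\cdot\p_lY$ and $v_l\cdot\p_kY$. Their determinant is, up to sign,
\beq
\Delta_{kl}=B_k(X)B_l(\tilde X)-B_l(X)B_k(\tilde X)\,.
\eeq

We show that $\Delta_{kl}$ cannot vanish on an interval of $m$ at fixed $a_i$. Note that the $y_k$ do not depend on $m$. At most one of them is zero, so we may assume $y_k\neq0$. If $\Delta_{kl}$ vanished on an interval, the rational function $\rho=B_k/B_l$ would satisfy $\rho(X)=\rho(\tilde X)$ there. Both $X$ and $\tilde X$ are algebraic functions of $m$. Continue them analytically along a path to $m=\infty$ that avoids their branch points. The identity persists, and the two functions remain distinct. Each tends to $0$ or $\infty$, since these are the only poles of $V$. Near these points
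\beq
\rho=1+3(y_k-y_l)x+O(x^2)\,,\qquad \rho=\frac{y_l}{y_k}+\frac{C}{x}+O(x^{-2})\,,
\eeq
where $C=3(y_l-y_k)/y_k^2$ if $y_l\ne0$, and $C=1/y_k$ if $y_l=0$. Thus $\rho(0)\ne\rho(\infty)$, and $\rho$ is one-to-one near each of the two points. This forces $X=\tilde X$ for large $m$, a contradiction.

Hence $\Delta_{kl}\ne0$ on a dense set, and by continuity
\beq\label{main}
v_k\cdot\p_lY=0\qquad(k\ne l)
\eeq
everywhere. Conversely, eq.(\ref{main}) implies eq.(\ref{closed}) for every simple root of $V=2m$, real or complex. We have proved (ii) in the following form.

\medskip
\noindent{\it The first law holds at two distinct horizons if and only if there are functions $\psi_k$ with}
\beq\label{psi}
v_k\cdot dY=\psi_k\,dR_k\qquad(k=0,\dots,N)\,.
\eeq
{\it It then holds at every horizon, and by eq.(\ref{betaexp}) the entropies are given by}
\beq\label{dS}
dS_\alpha=-4\pi\sum_{k=0}^N\frac{r_\alpha}{1-y_kr_\alpha^2}\,\psi_k\,dR_k\,.
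\eeq

For Kerr--de Sitter black holes, for instance, the laws at the inner and event horizons imply the law at the cosmological horizon.

The standard charges $Y^0$ are one solution. Evaluating eq.(\ref{ident}) at $r=\zeta_k$, where $T_0=0$, gives
\beq\label{psi0}
\psi^0_k=-\frac{\hat m\,(1+\lambda x_k)}{4x_k\,q'(x_k)\,(1-\lambda x_k)^2}\,,
\eeq
and $\psi_0^0=E^0/(D-3)$ for $\lambda=0$. These can vanish only if $q(-1/\lambda)=0$, which is a proper algebraic condition on the $a_i$. So $dY^0$ has rank $N+1$ on a dense set.

As a check, eqs.(\ref{dbeta}) and (\ref{psi}) diagonalize the entropy Hessians of all horizons at once:
\beq
\sum_{j,j'}\frac{\p^2S^0_\alpha}{\p Y^0_j\,\p Y^0_{j'}}\,dY_j^0dY^0_{j'}=\frac{4\pi}{F'(r_\alpha)}\sum_kB_k(r_\alpha^2)\,\psi_k^0\,dR_k^2\,.
\eeq
A zero mode appears when $r_\alpha^2=-x_k$. For $\lambda=0$ and $D\ge6$, in the limit of a single spin $a$, this gives $a^2/r_+^2=(D-3)/(D-5)$, the known onset of the ultraspinning regime \cite{EM}.

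\subsection{General solution}

Fix a base point $R^*$ and a small coordinate box around it. We call the line through $R^*$ on which only $R_k$ varies the $k$-th axis.

We first show that a solution of eq.(\ref{main}) is determined by $Y(R^*)$ and by the values of each $\psi_k$ on the $k$-th axis. Let $w_k$ be the basis dual to $v_k$, so that $\p_kY=\psi_kw_k$. Differentiating $\psi_k=v_k\cdot\p_kY$ with respect to $R_l$ and eq.(\ref{main}) with respect to $R_k$, we obtain
\beq
\p_l\psi_k=(\p_lv_k\cdot w_k)\,\psi_k-(\p_kv_k\cdot w_l)\,\psi_l\qquad(l\ne k)\,.
\eeq
Suppose that each $\psi_k$ vanishes on its axis. Integrating away from that axis along the other coordinates bounds $\max_k\sup|\psi_k|$ by itself times a factor proportional to the size of the box. On a small box all $\psi_k$ therefore vanish, which proves the claim.

Next we construct a solution for arbitrary data. With $\eta={\rm diag}(-\lambda,1,\dots,1)$ one has
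\beq
b(r)\cdot\eta\, b(\tilde r)=\frac{q(r^2)-q(\tilde r^2)}{r^2-\tilde r^2}\,.
\eeq
Hence $v_k\cdot\eta v_l=0$ for $k\ne l$, and $v_k\cdot\eta v_k\neq0$ for finite $x_k$. For $\lambda=0$ one has $\eta v_0=0$. For finite $x_k$ and $t$ near $R_k$, define
\beq\label{kernel}
K_k(t;R)=\frac1{2\pi i}\oint\frac{\eta\, b(r)\,dr}{\sqrt{F(r)-t}}=\frac1{4\pi i}\oint\frac{\eta\,\varphi\; dF}{(F-t)^{3/2}}\,.
\eeq
The contour is a small circle around $\zeta_k$, and a constant is dropped from $F$ so that $F(\zeta_k)=R_k$. The circle encloses two zeros of $F-t$, so the square root is single valued on it, and $K_k$ is analytic in $t$ and $R$. Both $F$ and $b$ are real along the real or imaginary axis through $\zeta_k$. Thus $K_k$ is real up to a constant phase, which we remove.

The kernel has two properties. First, the second integral in eq.(\ref{kernel}) can be differentiated at fixed $F$, and eq.(\ref{Rauch}) shows that $\p_lK_k$ is a multiple of $\eta v_l$. Second, at $t=R_k$ the first integrand has a simple pole, whose residue $\eta b(\zeta_k)/\sqrt{F''(\zeta_k)/2}$ is a nonzero multiple of $\eta v_k$. For arbitrary smooth functions $f_k$, put
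\beq\label{general}
Y=Y(R^*)+\sum_k\int_{R_k^*}^{R_k}f_k(t)\,K_k(t;R)\,dt\,.
\eeq
By the two properties, $\p_lY$ is a multiple of $\eta v_l$, so eq.(\ref{main}) holds. On the $k$-th axis only the $k$-th term contributes to $\psi_k$, and
\beq
\psi_k=\big(v_k\cdot K_k(R_k;R)\big)\,f_k(R_k)+\int_{R_k^*}^{R_k}\big(v_k\cdot\p_kK_k(t;R)\big)\,f_k(t)\,dt\,.
\eeq
The first coefficient is nonzero. This is a Volterra equation of the second kind, which has a unique smooth solution $f_k$ for any prescribed $\psi_k$. For $\lambda\neq0$ every solution is therefore of the form (\ref{general}).

For $\lambda=0$ the sum in eq.(\ref{general}) runs over $k\geq1$ and leaves $E$ constant. The missing solution follows from the Smarr relation $T_\alpha S^0_\alpha+\sum_i\Omega_iJ_i^0=\frac12(D-3)\hat m$, which is contained in the $d\hat m$ component of eq.(\ref{ident}). For any function $f_0(\hat m)$, it shows that
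\beq\label{flat}
J_i=f_0J_i^0\,,\qquad S_\alpha=f_0S^0_\alpha\,,\qquad dE=\tfrac12\big[(D-2)f_0+(D-3)\hat m f_0'\big]d\hat m
\eeq
obeys the first law at every horizon. Prescribing $\psi_0$ on its axis amounts to prescribing $dE/d\hat m$. This determines $f_0$ uniquely if we require $f_0=0$ at the base point, and then eq.(\ref{flat}) does not change the data on the other axes. We have proved (iii).

\medskip
\noindent{\it Near any point, every $Y$ that obeys the first law at two horizons is given by eq.(\ref{general}), with eq.(\ref{flat}) in place of the $k=0$ term when $\lambda=0$. The $N+1$ functions $f_k$ of one variable are arbitrary, and are uniquely determined by $Y$.}

\subsection{Area law}

Let $Y$ obey the first law at two horizons. No coefficient $r_\alpha/(1-y_kr_\alpha^2)$ in eq.(\ref{dS}) vanishes. The entropy of a single horizon therefore determines all the $\psi_k$, and with them $dY$. This removes the ambiguity in $E$ and $J_i$ noted in \cite{HKM}. In particular, the example at the end of Section 2 must fail at the inner horizon.

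Suppose now that $S_\alpha=s(S^0_\alpha)$ at one horizon, for some smooth function $s$. Comparing eq.(\ref{dS}) for $Y$ and for $Y^0$ gives $\psi_k=s'\psi_k^0$ for all $k$, that is,
\beq
dY=s'(S_\alpha^0)\,dY^0\,.
\eeq
The exterior derivative of this equation is $ds'\wedge dY^0_j=0$ for all $j$. Since $dY^0$ has rank $N+1\ge2$ on a dense set, $s'$ is constant. This proves (iv).

\medskip
\noindent{\it If the first law holds at two horizons and the entropy of one of them is a function of its area, then there is a single constant $c$ such that, up to additive constants,}
\beq
E=cE^0\,,\qquad J_i=cJ_i^0\,,\qquad S_\gamma=c\,\frac{A_\gamma}4\quad\hbox{\it at every horizon }\gamma\,.
\eeq

The constant $c$ is the inverse of an effective Newton constant. No surface integral for the charges and no entropy formula has been assumed. Entropies nonlinear in the area, such as those of \cite{TC,Barrow}, can always be accommodated at one horizon by (i). With the metric and its Hawking temperatures unchanged, no definition of the mass and angular momenta can accommodate them at two.

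\subsection{BTZ black holes}

For $D=3$ and $\lambda=-1/\ell^2$ the zeros of $q$ are $x_\pm=\pm a\ell$. There $\Omega=\pm1/\ell$ and $V=(1\pm a/\ell)^2$, so that
\beq
R_\pm=-\ln\big[8\,(E^0\mp J^0/\ell)\big]\,.
\eeq
The coordinates $R_k$ thus generalize the left and right moving energies to all dimensions. Let $M=E^0-1/8$ be the usual BTZ mass and $u_\pm=M\pm J^0/\ell$. The outer and inner horizons have $S^0_\pm=\pi\ell(\sqrt{u_+}\pm\sqrt{u_-})/\sqrt2$. Eq.(\ref{psi}) integrates at once to
\beq
E\pm\frac J\ell=e_\pm(u_\pm)\,,\qquad
S_\pm=\frac{\pi\ell}{2\sqrt2}\Big(\int\frac{e_+'\,du_+}{\sqrt{u_+}}\pm\int\frac{e_-'\,du_-}{\sqrt{u_-}}\Big)\,,
\eeq
with two arbitrary functions $e_\pm$. Einstein gravity has $e'_\pm=1$. NMG has $e_+'=e_-'$ equal to the constant $\alpha$ of \cite{KN}. TMG with coupling $\nu$ has $e_\pm'=1\pm1/(3\nu)$, which gives
\beq
E=M+\frac{J^0}{3\nu\ell}\,,\qquad J=J^0+\frac{M\ell}{3\nu}\,,\qquad S_+=S_+^0+\frac{S^0_-}{3\nu}\,,
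\eeq
as in \cite{KN}. Here the charges mix, and in agreement with (iv) the entropy is not a function of the area of its own horizon.

\section{Conclusion}

We have determined how much of the thermodynamics of Kerr--(A)dS and Myers--Perry black holes follows from the field equations at their horizons, in every dimension. If the charges and the entropy are known beforehand, one horizon suffices to exhibit the first law, as in \cite{ABJK} and Section 2. If they are not known, one horizon does not restrict the entropy at all. A second horizon reduces the freedom to $N+1$ functions of one variable, and a third adds nothing. In this sense the proposal of \cite{KN} is correct, and the number of horizons needed is exactly two. The remaining freedom disappears, up to a normalization and additive constants, once the entropy is a function of the area.

We have kept the cosmological constant fixed and measured $T$ and $\Omega_i$ in the static background frame. Theories in which the metric itself is deformed, and charged black holes with $\lambda\ne0$, are not covered by our derivation.

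\appendix
\section{Kerr--Newman black hole}

For the four dimensional Kerr--Newman solution with parameters $(M,J,Q)$, the horizon equations with the Maxwell source give the usual temperatures \cite{KSP,ABJK}. At the outer and inner horizons, $(1,-\Omega_\pm,-\Phi_\pm)/T_\pm$ is the gradient with respect to $(M,J,Q)$ of
\beq
S^0_\pm=2\pi\big(L^0\pm w\cos\theta\big)\,,\qquad L^0=M^2-\tfrac12Q^2\,,\qquad w=M\sqrt{M^2-Q^2}\,,\qquad J=w\sin\theta\,.
\eeq
We take $Q\ne0$ and $0<\theta<\pi/2$, and look for all charges $({\cal E},{\cal J},{\cal Q})$ that obey both first laws. Following the left-right splitting reviewed in \cite{CGLP}, write the unknown entropies as $S_\pm=2\pi(L\pm\Sigma)$. The sum and the difference of the two laws are
\beq\label{KN1}
dL=2M\,d{\cal E}-Q\,d{\cal Q}\,,\qquad
\cos\theta\,d\Sigma+\sin\theta\,d{\cal J}=\omega\equiv w_M\,d{\cal E}+w_Q\,d{\cal Q}\,,
\eeq
where subscripts denote derivatives.

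The first equation says that $2{\cal E}\,dM-{\cal Q}\,dQ=d\chi$ for some function $\chi(M,Q)$. Hence ${\cal E}=\chi_M/2$, ${\cal Q}=-\chi_Q$ and $L$ depend only on $M$ and $Q$. The second equation can be written as
\beq
d\big(\Sigma\cos\theta+{\cal J}\sin\theta\big)=\omega+\big({\cal J}\cos\theta-\Sigma\sin\theta\big)d\theta\,.
\eeq
Since $\omega$ is a one-form on the $(M,Q)$ plane, this holds exactly when $\omega=dp$ for some $p(M,Q)$ and
\beq
{\cal J}=(p+n)\sin\theta+n'\cos\theta\,,\qquad \Sigma=(p+n)\cos\theta-n'\sin\theta\,,
\eeq
with $n(\theta)$ arbitrary. Using
\beq
(w_{MM},\,w_{MQ},\,w_{QQ})=\frac{\big(2M^3-3MQ^2,\;Q^3,\;-M^3\big)}{(M^2-Q^2)^{3/2}}\,,
\eeq
the condition $d\omega=0$ becomes
\beq
Q\,(\chi_{MM}+2\chi_{QQ})+3M\chi_{MQ}=0\,.
\eeq
This equation is hyperbolic, because $9M^2-8Q^2>0$, so its solutions depend on two functions of one variable. Together with $n$ there are three, one for each charge, as in Section 3.

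Finally, suppose that $S_+/2\pi=s(L^0+wz)$ with $z=\cos\theta$. Since $\p(L^0,w)/\p(M,Q)=-Q^3/\sqrt{M^2-Q^2}\neq0$, we may use $(L^0,w,z)$ as coordinates. The left-hand side is $L+pz$ plus a function of $z$, so it is annihilated by $\p_{L^0}\p_z^2$ and by $\p_w\p_z^2$. On the right-hand side these operators give $w^2s'''$ and $2ws''+zw^2s'''$. Therefore $s''=0$.

Subtracting the corresponding multiple of the standard solution leaves a solution with constant $S_+$, for which $p$ and $L$ are constant. Eq.(\ref{KN1}) and the same Jacobian then give $d{\cal E}=d{\cal Q}=0$, and the first law gives $d{\cal J}=0$. Thus two horizons force the area law and the standard mass, angular momentum and charge for the Kerr--Newman black hole as well, up to a common factor and additive constants.

\begin{thebibliography}{99}
\bibitem{Pad} T.~Padmanabhan, Class. Quant. Grav. {\bf 19} (2002) 5387, gr-qc/0204019.
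\bibitem{PSP} A.~Paranjape, S.~Sarkar and T.~Padmanabhan, Phys. Rev. D {\bf 74} (2006) 104015, hep-th/0607240.
\bibitem{KSP} D.~Kothawala, S.~Sarkar and T.~Padmanabhan, Phys. Lett. B {\bf 652} (2007) 338, gr-qc/0701002.
\bibitem{Akbar} M.~Akbar, ``Thermodynamic interpretation of field equations at horizon of BTZ black hole,'' hep-th/0702029.
\bibitem{CPP} S.~Chakraborty, K.~Parattu and T.~Padmanabhan, ``Gravitational field equations near an arbitrary null surface expressed as a thermodynamic identity,'' arXiv:1505.05297.
\bibitem{KN} Y.~Kwon and S.~Nam, ``Thermodynamics from field equations for black holes with multiple horizons,'' arXiv:1310.4933.
\bibitem{ABJK} G.~Ahn, I.~Bae, G.~Jang and Y.~Kwon, ``A constraint-free formulation of black hole thermodynamics from the field equations,'' arXiv:2605.08235.
\bibitem{HKM} D.~Hansen, D.~Kubiz\v n\'ak and R.~B.~Mann, Class. Quant. Grav. {\bf 33} (2016) 165005, arXiv:1604.06312.
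\bibitem{HKM2} D.~Hansen, D.~Kubiz\v n\'ak and R.~B.~Mann, ``Horizon thermodynamics from Einstein's equation of state,'' arXiv:1610.03079.
\bibitem{Kim} G.~Kim, ``Black-hole first laws and horizon constraints: a differential rank criterion,'' arXiv:2609.16571.
\bibitem{shear} ``Rotating horizon thermodynamics with shear work,'' arXiv:2612.21193.
\bibitem{GPP} G.~W.~Gibbons, M.~J.~Perry and C.~N.~Pope, ``The first law of thermodynamics for Kerr--anti-de Sitter black holes,'' hep-th/0408217.
\bibitem{CR} A.~Castro and M.~J.~Rodriguez, ``Universal properties and the first law of black hole inner mechanics,'' arXiv:1204.1284.
\bibitem{Det} S.~Detournay, ``Inner mechanics of 3d black holes,'' arXiv:1204.6088.
\bibitem{CGLP} M.~Cveti\v c, G.~W.~Gibbons, H.~L\"u and C.~N.~Pope, ``Killing horizons: negative temperatures and entropy super-additivity,'' arXiv:1806.11134.
\bibitem{Dub} B.~Dubrovin, ``Geometry of 2D topological field theories,'' hep-th/9407018.
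\bibitem{KK} A.~Kokotov and D.~Korotkin, ``A new hierarchy of integrable systems associated to Hurwitz spaces,'' math-ph/0112051.
\bibitem{Shr} V.~Shramchenko, ``Deformations of Frobenius structures on Hurwitz spaces,'' math-ph/0408026.
\bibitem{Tsarev} S.~P.~Tsarev, Math. USSR Izv. {\bf 37} (1991) 397.
\bibitem{GLPP} G.~W.~Gibbons, H.~L\"u, D.~N.~Page and C.~N.~Pope, ``The general Kerr--de Sitter metrics in all dimensions,'' hep-th/0404008.
\bibitem{HHOY} N.~Hamamoto, T.~Houri, T.~Oota and Y.~Yasui, ``Kerr--NUT--de Sitter curvature in all dimensions,'' hep-th/0611285.
\bibitem{HHT} S.~W.~Hawking, C.~J.~Hunter and M.~M.~Taylor-Robinson, ``Rotation and the AdS/CFT correspondence,'' hep-th/9811056.
\bibitem{EM} R.~Emparan and R.~C.~Myers, ``Instability of ultra-spinning black holes,'' hep-th/0308056.
\bibitem{TC} C.~Tsallis and L.~J.~L.~Cirto, ``Black hole thermodynamical entropy,'' arXiv:1202.2154.
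\bibitem{Barrow} J.~D.~Barrow, ``The area of a rough black hole,'' arXiv:2004.09444.
\end{thebibliography}

\end{document}
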